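\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\steiner}{\textup{\textsc{Steiner Tree}}\xspace}
\newcommand{\subtsp}{\textup{\textsc{Subset Tsp}}\xspace}
\newcommand{\survive}{\textup{\textsc{Survivable Network}}\xspace}
\newcommand{\algbox}[4]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}
  \textbf{Algorithm} \textsc{#1}.\\ \textit{Input.} #2\\ \textit{Output.} #3
  \begin{enumerate}#4\end{enumerate}\end{minipage}}\end{center}}

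\begin{document}

\title{Subset-connectivity problems in bounded-genus graphs,
  one tree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Borradaile, Demaine, and
  Tazari that Steiner tree, subset TSP, and
  $\{0,1,2\}$-edge-connectivity survivable-network design have
  $\Oof(n\log n)$-time approximation schemes on every fixed surface,
  with singly exponential dependence on the genus and the precision.
  Their proof rests on three structure theorems, one for each problem.
  We replace all three by one metric lemma about a single tree, and we
  prove the required contraction decomposition directly.  No planar
  approximation scheme, spanner, or structure theorem is assumed.
\end{abstract}

\section{Introduction}

Road and cable networks are often planar except at a few bridges and
tunnels, and can then be drawn without crossings on a surface of small
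genus.  On such graphs, several network design problems that are
$\mathsf{APX}$-hard in general can be approximated arbitrarily well in
near-linear time.  The purpose of this paper is to prove this briefly.

In each problem we are given a graph with edge lengths and a set $Q$
of \emph{terminals}.  \steiner asks for a shortest tree containing
$Q$, and \subtsp for a shortest closed walk through $Q$.  In
$\{0,1,2\}$-edge-connectivity \survive, each terminal $x$ has a
requirement $c_x\in\{1,2\}$, other vertices have requirement $0$, and
any two vertices $x,y$ must be joined by $\min\{c_x,c_y\}$
edge-disjoint paths.  An edge may be bought several times.

Borradaile, Demaine, and Tazari~\cite{BDT} gave a polynomial-time
approximation scheme (PTAS) for each of these problems.  They cut the
surface open and apply the planar framework of Klein~\cite{Klein06}
and Borradaile, Klein, and Mathieu~\cite{BKM}.  There, a light
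\emph{mortar graph} divides the input into planar \emph{bricks}, and a
\emph{structure theorem} says that some nearly optimal solution enters
each brick only at a few \emph{portals}.  Most of the work lies in the
structure theorems, which are proved separately for
\steiner~\cite{BKM}, \survive~\cite{BK}, and \subtsp~\cite{BDT}.  The
algorithm also needs the contraction decomposition of~\cite{DHM}, a
fast algorithm for shortest noncontractible cycles~\cite{CC}, and a
dynamic program adapted to bricks.  We know of no later work that
shortens this route.  The lighter planar spanner of Pilipczuk et
al.~\cite{PPSL} is built on top of the framework.  Le's low-treewidth
embeddings~\cite{Le} avoid the framework and give a randomized PTAS
for \steiner even in minor-free graphs, but the exponent of $n$ then
depends on $\epsilon$.

We keep the mortar graph and the portals, and prove less about the
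solution.  The known structure theorems bound how often the
\emph{whole} solution joins the boundary of a brick.  To achieve this
they splice different parts of the solution together, which is why
they depend on the problem.  We never bound this number.  Instead, we
approximate one tree at a time and charge the error to the length of
that tree.  Two new steps make this possible.  First, after a few edges
are paid for in advance, the boundary of every brick behaves like a
shortest path at all small scales (Lemma~\ref{lem:bricks}).  Second,
this property alone lets us move any tree to the portals: we trim the
tree and slide pieces of what remains onto the boundary
(Lemma~\ref{lem:trim}).  All three problems follow at once, because
their solutions split into trees that can be replaced independently.

The other steps adapt known ideas, and we include their proofs.  The
cut graph is that of~\cite{BDT}, based on~\cite{Eppstein03}.  Strips,
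columns, portals, and rerouting along nearly shortest paths come
from~\cite{Klein06,BKM}.  Thinning by contraction is due to
Klein~\cite{Klein08} and, on surfaces, to Demaine et al.~\cite{DHM};
we use the vertex--face layering found, for example, in~\cite{BLLSX}.
That survivable networks split into trees was shown by Feldmann,
Mukherjee, and van Leeuwen~\cite{FML}, using the reduction lemma
of~\cite{HO,CK}.  Kisfaludi-Bak and Marx~\cite{KM} have already
replaced the dynamic program over bricks by a reduction to a
bounded-treewidth instance, in their case a vertex-weighted one.

We prove the following theorem.  It is Theorem~1 of~\cite{BDT},
without the factor $2^{\poly(g)}$ that multiplies $n\log n$ there.

\begin{theorem}\label{thm:main}
  Given an edge-weighted $n$-vertex graph embedded on an orientable or
  nonorientable surface of genus $g$, a $(1+\epsilon)$-approximate
  solution to \steiner, \subtsp, or $\{0,1,2\}$-edge-connectivity
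  \survive can be found in time
  $\Oof(2^{\poly(\epsilon^{-1},g)}n+n\log n)$.
\end{theorem}

\section{Preliminaries}

We write $\ell(\cdot)$ for length, $\dist$ for distance, $\tw$ for
treewidth, and $P[x,y]$ for the subpath of $P$ between $x$ and $y$.
Fix $0<\epsilon\le1$.  A path $P$ is \emph{$\epsilon$-short} if
$\ell(P[x,y])\le(1+\epsilon)\dist(x,y)$ for all vertices $x,y$ of $P$.
For an edge set $Z$, the length function $\ell_Z$ is zero on the edges
of $Z$ and on all copies of them, and equals $\ell$ elsewhere.

As in~\cite{BDT}, the input graph $G$ comes with a combinatorial
2-cell embedding; see~\cite{MT} for terminology.  From now on $g$ is
the Euler genus, which is at most twice the genus.  We may take $G$ to
be simple, so it has $\Oof(n+g)$ edges.  It therefore does not affect
Theorem~\ref{thm:main} if $n$ counts vertices and edges together, as
it will below.

\steiner is the case of \survive in which all terminals have
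requirement $1$, so only two problems remain.  A \emph{solution} is a
multiset of edges, and $\OPT$ is the least length of a solution.  For
\subtsp, all degrees must be even and $Q$ must lie in one component.
For \survive, let $q$ be a terminal of largest requirement.  Every cut
between a terminal $x$ and $q$ must contain at least $c_x$ edges.  This
is equivalent to the original condition by Menger's theorem, since a
cut between $x$ and $y$ separates one of them from $q$.  Whenever
vertices are merged, the new vertex is a terminal if any of them was,
and it receives their largest requirement.

\begin{observation}\label{obs:basic}
  For both problems and in any graph:
  \begin{enumerate}
  \item[(i)] merging vertices turns a solution into a solution;
  \item[(ii)] a solution found after contracting an edge set $Y$
    becomes a solution in the original graph by adding at most two
    copies of each edge of $Y$;
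  \item[(iii)] every solution contains one that uses each edge at most
    twice.
  \end{enumerate}
\end{observation}

\begin{proof}
  Merging creates no new cuts and no odd degrees, which gives (i).
  For (ii), add two copies of a spanning forest of $Y$; then no cut
  with fewer than two edges splits a tree of the forest.  For \subtsp,
  each of these trees contains an even number of odd vertices, and we
  correct the parities from the leaves inwards by dropping one copy of
  some edges.  For (iii), lower each larger multiplicity to two, or to
  one if it is odd and the problem is \subtsp.
\end{proof}

In particular, zero-length edges can be contracted at the outset.  So
we assume that all lengths in $G$ are positive and that $|Q|\ge2$.  We
use the following general-purpose results without proof.
\begin{enumerate}
\item[(F1)] A 2-approximate Steiner tree can be found in
  $\Oof(n\log n)$ time~\cite{Mehlhorn}.
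\item[(F2)] In a plane graph, a shortest-path tree can be maintained
  while its root moves once around the outer face, with $\Oof(n)$
  changes of parent pointers and in $\Oof(n\log n)$ total
  time~\cite{Klein05}.
\item[(F3)] In a weighted forest, one can insert and delete edges,
  mark and unmark vertices, and find a marked vertex nearest to a given
  vertex, in $\Oof(\log n)$ time per operation~\cite{AHLT}.
\item[(F4)] Minimum Steiner trees for all subsets of $\theta$ given
  vertices of a planar graph can be found in $2^{\Oof(\theta)}n$ time.
  This is the algorithm of~\cite{DW,EMV}; its $2^\theta$ shortest-path
  computations take place in the graph plus one source vertex, and so
  take linear time each~\cite{HKRS,TM}.
\item[(F5)] A graph of Euler genus at most $g$ and unweighted radius
  $r$ has treewidth $\Oof((g+1)r)$~\cite{Eppstein00,DMW}.
\item[(F6)] An optimal tree decomposition of a graph of treewidth
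  $\xi$ can be found in $2^{\poly(\xi)}n$ time~\cite{Bodlaender}.
\end{enumerate}

\section{Flat Mortar Graphs and the Structure Theorem}

We require a single property of bricks.

\begin{definition}[Mortar Graph and Flat Bricks]
  A \emph{mortar graph} is a subgraph $\MG$ of $G$ that contains $Q$
  and all of whose faces are open disks.  Cutting $G$ along $\MG$
  gives, for each face, a plane graph $B$ bounded by a simple cycle
  $\partial B$, called a \emph{brick}.  We call $B$
  \emph{$\gamma$-flat} with respect to an edge set $Z$ if every
  nonempty set $X\subseteq V(\partial B)$ whose diameter $\Delta$ in
  $B$ is at most $\gamma\,\ell(\partial B)$ lies on a subpath $A$ of
  $\partial B$ with $\ell_Z(A)\le(1+\epsilon)\Delta$.
\end{definition}

\subsection{A flat mortar graph: Overview}

Set
\[
  \alpha=36(6g+1)/\epsilon,\qquad \delta=\epsilon/(8\alpha),\qquad
  \gamma=\delta^2/3 .
\]

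\begin{theorem}\label{thm:mortar}
  In $\Oof(n\log n)$ time, we can replace $G$ by a subgraph with the
  same optimum and find in it a mortar graph $\MG$ and a set
  $Z\subseteq E(\MG)$ such that $\ell(\MG)\le\alpha\OPT$,
  $\ell(Z)\le\epsilon\OPT$, and every brick is $\gamma$-flat with
  respect to $Z$.
\end{theorem}

We cut the surface into a disk, the disk into strips, and the strips
into bricks.  The set $Z$ will cover the two short ends of each brick.

\subsection{Cutting the surface into a disk}\label{sec:cut}

Let $T_0$ be a 2-approximate Steiner tree for $Q$, and let
$\Lambda=\ell(T_0)$.  Every solution contains a Steiner tree, and two
copies of $T_0$ form a solution.  Hence
$\Lambda/2\le\OPT\le2\Lambda$.  Delete all edges longer than
$2\Lambda$, and then all vertices at distance more than $2\Lambda$
from $T_0$.  An optimal solution is connected and meets $T_0$, so it
survives.  The remaining graph is connected and inherits an embedding
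of Euler genus at most $g$.  We call it $G$ from now on.

\begin{lemma}\label{lem:cut}
  In $\Oof(n\log n)$ time we can find a subgraph $\CG\supseteq T_0$ of
  length at most $(6g+1)\Lambda$ whose only face is an open disk.
\end{lemma}

\begin{proof}
  Extend $T_0$ to a spanning tree $T$ by a shortest-path forest rooted
  at $V(T_0)$.  A tree does not separate the surface, so the dual graph
  has a spanning tree that avoids $E(T)$.  By Euler's formula, the set
  $X$ of edges in neither tree has size at most $g$.  Gluing the faces
  of $G$ along the dual tree shows that $T\cup X$ has one face, an open
  disk.  This remains true as we repeatedly delete vertices of degree
  one outside $T_0$.  What is left is $\CG$.  It consists of $T_0$, the
  edges of $X$, and at most $2g$ shortest paths from their ends to
  $T_0$.  Each of these edges and paths has length at most $2\Lambda$.
\end{proof}

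Cutting $G$ along $\CG$ gives a plane graph $D$ of size $\Oof(n)$,
bounded by a simple cycle $\sigma$ with
$\ell(\sigma)=2\ell(\CG)\le4(6g+1)\OPT$.

\subsection{Cutting the disk into strips}

In this subsection, distances are measured in $D$.  A \emph{strip} is
the part of $D$ on and inside a simple cycle that consists of an
$\epsilon$-short path $S$, a shortest path $N$ with the same first
vertex, and an edge $e$ joining their last vertices.  One of the paths
may be a single vertex.  We write $S^+$ for $S$ followed by $e$.  We
obtain a version of Klein's strip decomposition~\cite{Klein06} by
dragging one end of a path around $\sigma$.

\algbox{Sweep}
{$D$, with $\sigma=v_0e_1v_1\cdots e_tv_t$ counterclockwise and $v_t=v_0$}
{paths $S_j$ and $N_j$ for $1\le j\le t$}
{\item Let $P_0$ be the single vertex $v_0$.  Do Steps 2 and 3 for
  $j=1,\dots,t$.
 \item Let $x_j$ be the last vertex of $P_{j-1}$ that minimizes
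  \[\phi_j(x)=\ell(P_{j-1}[v_0,x])+(1+\epsilon)\dist(x,v_j).\]
 \item Let $S_j=P_{j-1}[x_j,v_{j-1}]$, and let $N_j$ be a shortest path
  from $x_j$ to $v_j$.  Obtain $P_j$ from $P_{j-1}$ by replacing $S_j$
  with $N_j$.}

\begin{lemma}\label{lem:strips}
  In $\Oof(n\log n)$ time, \textup{\textsc{Sweep}} finds strips such
  that every inner face of $D$ lies in exactly one of them, and their
  sides $S^+$ have total length at most $3\ell(\sigma)/\epsilon$.
\end{lemma}

\begin{proof}
  We first show by induction that $P_j$ is a simple $\epsilon$-short
  path.  If a vertex $y\ne x_j$ of $N_j$ were on $P_{j-1}$, then
  $\epsilon$-shortness would give $\phi_j(y)\le\phi_j(x_j)$.  Being
  closer to $v_j$, the vertex $y$ would be a later minimizer.  So $N_j$
  meets $P_{j-1}$ only in $x_j$, and $P_j$ is simple.  For
  $\epsilon$-shortness, it suffices to consider $x$ before $x_j$ and
  $y$ on $N_j$.  From $\phi_j(x_j)\le\phi_j(x)$ we get
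  \[
    \ell(P_j[x,x_j])+(1+\epsilon)\ell(N_j)
    \le(1+\epsilon)\bigl(\dist(x,y)+\dist(y,v_j)\bigr).
  \]
  Subtracting $(1+\epsilon)\dist(y,v_j)$ yields
  $\ell(P_j[x,y])\le(1+\epsilon)\dist(x,y)$.

  \emph{Length.}  Since $P_t$ is simple, it is the single vertex $v_0$.
  Hence $\sum_j\ell(N_j)=\sum_j\ell(S_j)$.  The inequality
  $\phi_j(x_j)\le\phi_j(v_{j-1})$ gives
  $(1+\epsilon)\ell(N_j)\le\ell(S_j)+(1+\epsilon)\ell(e_j)$.  Summing,
  we get $\epsilon\sum_j\ell(S_j)\le2\ell(\sigma)$, and the edges $e_j$
  add $\ell(\sigma)$.

  \emph{Faces.}  The union $S_j\cup N_j$ is a simple path between
  $v_{j-1}$ and $v_j$.  Ignore the steps in which this path is $e_j$.
  In every other step, $S_j$, $e_j$, and the reverse of $N_j$ form a
  simple cycle $C_j$, which bounds a strip.  This cycle has the outer
  face on its right along $e_j$, so it is counterclockwise.  As a formal
  sum of oriented edges, $C_j=P_{j-1}+e_j-P_j$, and the right-hand side
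  is zero in the ignored steps.  Thus $\sum_jC_j=\sigma$.  Taking
  winding numbers around a point of an inner face shows that exactly
  one $C_j$ encloses that face.

  \emph{Time.}  It follows that each edge lies in at most two strips,
  so the strips and all paths $S_j,N_j$ have total size $\Oof(n)$.
  Maintain a shortest-path tree rooted at $v_j$ by (F2), and store it
  in the structure (F3).  While a vertex $x$ is on the current path $P$,
  attach to it a marked leaf at distance
  $\ell(P[v_0,x])/(1+\epsilon)$, plus an infinitesimal term that breaks
  ties in favor of later vertices.  The marked leaf nearest to $v_j$
  identifies $x_j$, and the parent pointers give $N_j$.
\end{proof}

\subsection{Cutting a strip into flat bricks}

Fix a strip, and now measure distances inside it.  The path $S$ is
still $\epsilon$-short, and $N$ is still a shortest path.  Let
$h(x)=\dist(x,N)$, and let $|xy|$ denote distance along $S^+$.  (If $N$
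is a single vertex, we regard the two ends of $S^+$ as distinct.)  We
will repeatedly use that $|xy|\le2\dist(x,y)$ for $x,y\in S$.  We
choose the places to cut greedily, as in a Vitali covering argument.

\algbox{Columns}
{a strip with sides $S^+$ and $N$}
{a set of paths from $S^+$ to $N$}
{\item Select both ends of $S^+$.
 \item Process the other vertices $x$ of $S^+$ in order of nondecreasing
  $h(x)$.  Select $x$ if $h(x)<\delta|xs|$ for every $s$ selected so far.
 \item For each selected $s$, return a shortest path from $s$ to $N$,
  called the \emph{column} of $s$.  Its last vertex is denoted $f(s)$.}

\begin{lemma}\label{lem:bricks}
  The columns divide the strip into plane graphs $B$ bounded by simple
  cycles, with $\sum_B\ell(\partial B)\le3\ell(S^+)$.  Each $B$ is
  $\gamma$-flat with respect to a set $Z_B\subseteq E(\partial B)$,
  where $\sum_B\ell(Z_B)\le22\delta\,\ell(S^+)$.
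\end{lemma}

\begin{proof}
  The selection rule has two immediate consequences.
  \begin{enumerate}
  \item[(a)] Any two selected vertices $s,s'$ satisfy
    $h(s),h(s')<\delta|ss'|$.
  \item[(b)] Once a vertex $y$ of $S^+$ has been processed, some
    selected $s$ satisfies $\delta|ys|\le h(y)$.
  \end{enumerate}
  The columns of the two ends are single vertices.  The other columns
  start on $S$ and are pairwise disjoint: if two of them met, then
  $|ss'|\le2(h(s)+h(s'))<4\delta|ss'|$, whereas $\delta<1/8$.  No column
  is the edge $e$, by (a).  Suppose that the column of $s$ contains a
  second vertex $y$ of $S$.  Then $h(y)=h(s)-\dist(s,y)<h(s)$, so by (b)
  some $s'$ selected before $s$ has
  $\delta|ss'|\le2\delta\dist(s,y)+h(y)\le h(s)$.  This contradicts the
  selection of $s$.

  Hence the nontrivial columns are disjoint paths across the interior
  of the strip.  They divide it into one part $B$ for each pair $s,s'$
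  of consecutive selected vertices.  The simple cycle $\partial B$
  consists of $S^+[s,s']$, the two columns, and $N[f(s),f(s')]$.  Let
  $p=|ss'|$.  Both columns have length at most $\delta p$, and $N$ is a
  shortest path, so $\ell(\partial B)\le2(1+2\delta)p\le3p$.

  Let $Z_s$ be the column of $s$, extended along $S^+[s,s']$ and along
  $N[f(s),f(s')]$ by maximal subpaths of length at most $5\delta p$
  each.  Define $Z_{s'}$ in the same way, and let
  $Z_B=Z_s\cup Z_{s'}$.  Then $\ell(Z_B)\le22\delta p$.  The numbers $p$
  add up to $\ell(S^+)$, so both length bounds hold.

  For flatness, let $X\subseteq V(\partial B)$ have diameter
  $\Delta\le\gamma\,\ell(\partial B)\le\delta^2p$ in $B$.  If
  $X\subseteq S$ or $X\subseteq N$, the subpath between the extreme
  vertices of $X$ has length at most $(1+\epsilon)\Delta$.  Otherwise
  there are two cases.  If $X$ contains an inner vertex of a column, let
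  $z$ be the first vertex of that column.  If not, $X$ contains a vertex
  $z$ of $S$ and a vertex of $N$; then $h(z)\le\delta^2p$, and (b) gives
  $\min\{|zs|,|zs'|\}\le\delta p$.  In both cases, after exchanging the
  names $s$ and $s'$ if necessary,
  \[
    z\in S,\qquad |zs|\le\delta p,\qquad
    \dist(z,x)\le2\delta p\quad\text{for all }x\in X.
  \]
  Now every $x\in X\cap S$ has $|xs|\le5\delta p$, and every
  $x\in X\cap N$ has $\dist(x,f(s))\le4\delta p$.  No $x\in X$ is an
  inner vertex of the column of $s'$: we would have $s'\in S$ and
  $\dist(z,s')\le3\delta p$, and so $p\le|sz|+|zs'|\le7\delta p$.
  Therefore $X$ lies on the path $Z_s$, all of whose edges are in $Z_B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mortar}}

Apply Lemma~\ref{lem:bricks} to every strip.  Let $\MG$ and $Z$ be the
images in $G$ of all cycles $\partial B$ and of all sets $Z_B$,
respectively.  The parts $B$ tile the disk.  Hence $\MG$ contains
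$\CG$, and with it $Q$, and the faces of $\MG$ are the interiors of the
parts.  So $\MG$ is a mortar graph and the parts are its bricks.  The
sides $S^+$ have total length at most
$3\ell(\sigma)/\epsilon\le\alpha\OPT/3$.  This gives
$\ell(\MG)\le\alpha\OPT$ and
$\ell(Z)\le8\delta\alpha\OPT=\epsilon\OPT$.  In each strip,
\textsc{Columns} needs one run of Dijkstra's algorithm, one sort, and a
search tree on the selected vertices.  The total time is
$\Oof(n\log n)$.\qed

\subsection{Structure Theorem}

For a brick $B$, put $\rho=\gamma\,\ell(\partial B)$ and
$\lambda=(\epsilon/2)^{33}\rho$.  Walk once around $\partial B$, and
choose as \emph{portals} the first vertex and every vertex more than
$\lambda$ beyond the previous portal.  There are at most
$\theta=1+\gamma^{-1}(2/\epsilon)^{33}$ portals, and every vertex $u$
of $\partial B$ is within distance $\lambda$ along $\partial B$ of a
portal $\pi(u)$.

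The \emph{host graph} $H$ is built from $\MG$ as follows.  For every
brick $B$ and every nonempty set $X$ of its portals, add a new copy
$T_{B,X}$ of a minimum Steiner tree for $X$ in $B$.  Identify the
vertices of $X$, and no others, with the corresponding vertices of
$\MG$.  Sending every copy to its original maps $H$ to $G$ and
preserves edge lengths.

\begin{theorem}[Structure Theorem]\label{thm:structure}
  For every tree $T$ in $G$, there is a connected subgraph $T'$ of $H$
  that contains $V(T)\cap V(\MG)$ and satisfies
  $\ell_Z(T')\le(1+3\epsilon)\ell(T)$.
\end{theorem}

Split $T$ at the vertices of $\MG$.  Each piece is an edge of $\MG$,
which we keep, or a tree in one brick.  The pieces meet only in
vertices of $\MG$, so the theorem follows by applying the next lemma to
each piece of the second kind.

\begin{lemma}[Trimming Lemma]\label{lem:trim}
  Let $T$ be a tree of length $L$ in a brick $B$, with
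  $K=V(T)\cap V(\partial B)$ nonempty.  Then some connected subgraph
  $T'$ of $H$ contains $K$ and satisfies
  $\ell_Z(T')\le(1+3\epsilon)L$.
\end{lemma}

\begin{proof}
  If $L\le\rho$, apply flatness to $K$.  So assume that $L>\rho$.  We
  construct a candidate for $T'$ for every $a$ with
  $\lambda\le a\le\epsilon\rho/20$, and choose $a$ at the end.

  \emph{Trimming.}  Regard edges as real intervals, and root $T$ at any
  vertex.  Let $T^a$ be the subtree formed by the root and all points
  that have a descendant at distance $a$ in $T$.  For $u\in K$, let
  $u^*$ be the first point of $T^a$ on the path from $u$ to the root.
  It is within distance $a$ of $u$ in $T$.

  Let $k$ be the number of leaves of $T^a$ other than the root.  Below
  each of them hangs a path of length $a$.  These paths are disjoint,
  and their upper halves lie in $T^{a/2}\setminus T^a$.  Hence
  \begin{equation}\label{eq:leaves}
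    ka/2\le\ell(T^{a/2})-\ell(T^a).
  \end{equation}
  Cut $T^a$ at the root and at its branch points into at most $2k$
  paths.  Cut these further into \emph{segments} of length at most
  $\rho/2$.  (If $T^a$ is a point, it is the only segment.)  This gives
  at most $2k+2L/\rho$ segments, which meet only at their ends.  Assign
  each $u\in K$ to a segment containing $u^*$.

  \emph{Sliding.}  We maintain an \emph{inner part} in $B$, initially
  $T^a$, and an \emph{outer part} in $\MG$, initially empty.  Do the
  following for each segment to which some vertex is assigned.  Let $u$
  and $v$ be assigned vertices for which $u^*$ is first and $v^*$ is
  last along the segment, and let $I$ be the interval from $u^*$ to
  $v^*$.  The assigned vertices have diameter at most
  $\ell(I)+2a\le\rho$.  By flatness, they lie on a subpath $A$ of
  $\partial B$ with $\ell_Z(A)\le(1+\epsilon)\ell(I)+4a$.
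  \begin{itemize}
  \item Remove the interior of $I$ from the inner part.  Add to the
    inner part walks from $u^*$ through $u$ to $\pi(u)$ and from $v^*$
    through $v$ to $\pi(v)$, each of length at most $a+\lambda\le2a$.
  \item Add to the outer part the path $A$ and the boundary paths from
    $u$ to $\pi(u)$ and from $v$ to $\pi(v)$.  The last two have length
    at most $\lambda\le a$ each.
  \end{itemize}
  Measure the inner part by $\ell$ and the outer part by $\ell_Z$.  Then
  this step increases the total by at most $\epsilon\ell(I)+10a$.

  At the end, the outer part contains $K$.  Each removed interval has
  been replaced by the detour $u^*,\pi(u),\pi(v),v^*$, whose middle leg
  lies in the outer part.  So the two parts together are connected, even
  if they are glued only at portals, and every component of the inner
  part contains a portal.  Replace each such component by the tree
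  $T_{B,X}$ for its set $X$ of portals, which is no longer.  The result
  is a connected subgraph $T'$ of $H$ containing $K$.  By
  \eqref{eq:leaves} and $a\le\epsilon\rho/20$,
  \begin{align*}
    \ell_Z(T')&\le\ell(T^a)+\epsilon L+10a\,(2k+2L/\rho)\\
    &\le\ell(T^a)+2\epsilon L+40\bigl(\ell(T^{a/2})-\ell(T^a)\bigr).
  \end{align*}

  \emph{Choosing $a$.}  We look for a scale at which the length saved by
  trimming pays for the last term, as in region
  growing~\cite{Awerbuch}.  Let $\psi(a)=(1+\epsilon)L-\ell(T^a)$, which
  always lies between $\epsilon L$ and $2L$.  The bound above reads
  \[
    \ell_Z(T')\le(1+3\epsilon)L+39\psi(a)-40\psi(a/2).
  \]
  Try $a=2^{-i}\epsilon\rho/20$ for all integers $i$ with
  $0\le i\le40\ln(2/\epsilon)$.  These values are admissible, because
  $2^{-i}\ge(\epsilon/2)^{28}$ and $\epsilon/20\ge(\epsilon/2)^5$.  If
  $\psi(a/2)<\frac{39}{40}\psi(a)$ held for all of them, then $\psi$
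  would drop below $2L\,e^{-\ln(2/\epsilon)}=\epsilon L$.  So one of
  them gives $\ell_Z(T')\le(1+3\epsilon)L$.
\end{proof}

\section{Obtaining the approximation schemes}

The Structure Theorem applies to both problems through the following
lemma, which we prove in Section~\ref{sec:trees}.

\begin{lemma}\label{lem:trees}
  For either problem, there are trees $T_1,\dots,T_r$ in $G$ of total
  length at most $\OPT$ with the following property.  If each $T_i'$ is
  a connected subgraph of $H$ containing $V(T_i)\cap Q$, then the
  multiset union of the $T_i'$ contains a solution in $H$.
\end{lemma}

Thus $H$ contains a nearly optimal solution.  It remains to make the
treewidth of $H$ small and to solve the resulting instance.

\subsection{Thinning the host graph}

The length of $H$ may be exponential in $\theta$ relative to $\OPT$.
This does no harm, because the trees $T_{B,X}$ meet only at portals,
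and so only edges of $\MG$ need to be contracted.

\begin{lemma}\label{lem:thin}
  For every integer $\eta\ge2$, we can find in $\Oof(n+\eta)$ time a
  set $Y\subseteq E(\MG)$ with $\ell(Y)\le\ell(\MG)/\eta$ and
  $\tw(H/Y)=\Oof((g+1)\eta\theta)$.
\end{lemma}

\begin{proof}
  Obtain a triangulation $\Gamma$ of the surface by placing a new vertex
  in each face of $\MG$ and joining it to all corners of that face.  The
  \emph{level} of a vertex is the least number of edges needed to reach
  it from a fixed vertex of $\MG$ using new edges only.  Vertices of
  $\MG$ have even levels and new vertices have odd levels.  The ends of
  an edge of $\MG$ differ in level by $0$ or $2$, so no edge of $\Gamma$
  jumps over an even level.

  Given $0\le i<\eta$, color a vertex red if its level is $2i$ modulo
  $2\eta$, and blue otherwise.  Let $Y$ be the set of edges with two red
  ends.  The $\eta$ choices of $i$ give disjoint subsets of $E(\MG)$, and
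  we take the shortest.  Each red component lies within one level and
  becomes one vertex of $\Gamma/Y$.

  Let $R$ be the simple bipartite graph obtained from $\Gamma$ by
  contracting all red and all blue components.  This contraction maps the
  cycle space of $\Gamma$ over $\mathbb{F}_2$ linearly onto that of $R$.
  It maps every triangle to zero, since two vertices of a triangle have
  the same color.  By Euler's formula, the facial triangles span a
  subspace of codimension at most $g$.  So the cycle space of $R$ has
  dimension at most $g$, and deleting at most $g$ red vertices turns $R$
  into a forest.

  Delete the same red vertices from $\Gamma/Y$.  Each block of the
  remaining graph lies in a single blue component together with its red
  neighbors.  It is therefore a minor of the subgraph of $\Gamma$ induced
  by $2\eta+1$ consecutive levels.  Contracting all lower levels of
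  $\Gamma$ to one vertex and deleting all higher levels gives a graph of
  radius at most $2\eta+1$, so the block has treewidth
  $\Oof((g+1)\eta)$ by (F5).  Restoring the deleted vertices adds at most
  $g$.  Hence $\tw(\Gamma/Y)=\Oof((g+1)\eta)$.

  In an optimal tree decomposition of $\Gamma/Y$, replace the vertex of
  each face by the portals of its brick.  These are neighbors of that
  vertex, so we get a tree decomposition of $\MG/Y$ in which the portals
  of each brick share a bag.  For each $T_{B,X}$, attach to this bag a
  tree decomposition of width at most $1$ of the forest $T_{B,X}-X$, with
  $X$ added to all its bags.
\end{proof}

\subsection{Dynamic programming}

The dynamic program is the usual one and does not involve bricks.  We
describe its states to confirm that they are singly exponential in
number.

\begin{lemma}\label{lem:dp}
  In a graph of size $n$ and treewidth $\xi$ with nonnegative lengths,
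  both problems can be solved optimally in $2^{\poly(\xi)}n$ time.
\end{lemma}

\begin{proof}
  Compute a tree decomposition by (F6), make it binary, and assign each
  edge to one bag containing its ends.  Add one terminal to every bag,
  namely $q$ in the case of \survive.  Choose edge multiplicities in
  $\{0,1,2\}$ from the leaves upwards, keeping at each bag a shortest
  partial solution for each \emph{signature}.

  For \subtsp, the signature consists of the degree parities of the bag
  vertices and their partition into components.  We discard a partial
  solution if a vertex that has left the bags has odd degree, or is a
  terminal not connected to the current bag.

  For \survive, contract the 2-edge-connected components of the partial
  solution.  This gives a forest, and we label each node with its bag
  vertices and its requirement.  Call a node \emph{free} if it contains no
  bag vertex.  Whenever a free node has degree less than its requirement,
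  discard the partial solution.  Otherwise, as long as possible, delete an
  isolated free node, contract the edge at a free leaf, or contract an
  edge between two free nodes of degree two.  None of these operations
  changes which choices of the remaining edges complete a solution.  The
  signature is the labeled forest that remains, and it has $\Oof(\xi)$
  nodes.

  In both cases there are $2^{\poly(\xi)}$ signatures.  Those at a bag are
  computed by combining signatures of its children, adding the edges
  assigned to the bag, and reducing again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm has four steps.
\begin{description}
\item[1. Host Step:] Find $\MG$ and $Z$ by Theorem~\ref{thm:mortar},
  and build $H$.
\item[2. Thinning Step:] Find $Y$ by Lemma~\ref{lem:thin} with
  $\eta=\lceil\alpha/\epsilon\rceil$, so that $\ell(Y)\le\epsilon\OPT$.
\item[3. Dynamic Programming Step:] Find an optimal solution in $H/Y$
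  with respect to $\ell_Z$ by Lemma~\ref{lem:dp}.
\item[4. Lifting Step:] Using Observation~\ref{obs:basic}, extend it to
  a solution in $H$, map this to $G$, and reduce all multiplicities to
  at most two.
\end{description}

Apply the Structure Theorem to each tree of Lemma~\ref{lem:trees}.
This shows that $H$, and hence $H/Y$, has a solution of $\ell_Z$-length
at most $(1+3\epsilon)\OPT$.  Lifting adds at most $2\ell(Y)$.  The
output uses each edge at most twice, so passing from $\ell_Z$ to $\ell$
adds at most $2\ell(Z)$.  The output therefore has length at most
$(1+7\epsilon)\OPT$, and we run the algorithm with $\epsilon/7$ in
place of $\epsilon$.

\paragraph{Analysis of the running time.}
The numbers $\alpha$, $\gamma^{-1}$, $\theta$, and $\eta$ are
polynomial in $\epsilon^{-1}$ and $g$, and so is the treewidth $\xi$ of
$H/Y$.  Theorem~\ref{thm:mortar} takes $\Oof(n\log n)$ time, with an
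absolute constant.  The bricks have total size $\Oof(n)$, so by (F4)
both the size of $H$ and the time to build it are $2^{\Oof(\theta)}n$.
Step~2 takes $\Oof(n+\eta)$ time, Step~3 takes
$2^{\poly(\xi)}2^{\Oof(\theta)}n$ time, and Step~4 is linear in the
sizes of $H$ and $G$.  The total is
$\Oof(2^{\poly(\epsilon^{-1},g)}n+n\log n)$.\qed

\section{Splitting a solution into trees}\label{sec:trees}

It remains to prove Lemma~\ref{lem:trees}.  For \subtsp, cut an optimal
tour at the terminals, and let $T_i$ be a path between the ends of the
$i$th part, contained in that part.  Each $T_i'$ contains a path between
the same terminals, and these paths form a closed walk through $Q$.

For \survive, the lemma is essentially due to~\cite{FML}.  We include
the uncrossing argument of Chekuri and Korula~\cite{CK} on which it
rests, specialized to our requirements.

We maintain a partition of an optimal solution into edge-disjoint
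connected subgraphs, called \emph{pieces}, where copies of an edge count
as different edges.  We also maintain a graph $J$ whose nodes are the
terminals and the pieces.  Each piece is adjacent to the terminals it
contains, and some pairs of pieces that share a vertex are joined by
\emph{links}.  The invariant is:
\begin{quote}
  $(*)$ \ for each terminal $x\ne q$, at least $c_x$ pieces must be
  deleted from $J$ to separate $x$ from $q$.
\end{quote}
Initially each edge is a piece and any two pieces that share a vertex
are linked, so $(*)$ holds by feasibility.

We claim that any link $ab$ can be either deleted or contracted without
violating $(*)$, where contracting unites the pieces $a$ and $b$.
Suppose that both operations fail.  Since deletion fails, the nodes of
$J$ have a partition $(U,M,W)$ with a terminal $x\in U$ and with
$q\in W$, such that $M$ consists of fewer than $c_x$ pieces and no edge
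other than $ab$ joins $U$ to $W$.  A separator that violates $(*)$ after
the contraction must contain the united piece.  So there is also a
partition $(U',M',W')$ with a terminal $y\in U'$ and with $q\in W'$,
such that $M'$ consists of at most $c_y$ pieces, including $a$ and $b$,
and no edge joins $U'$ to $W'$.

Consider the four \emph{corners} $A\cap A'$ with $A\in\{U,W\}$ and
$A'\in\{U',W'\}$.  No corner contains $a$ or $b$, so each corner is cut
off from the rest of $J$ by the set of pieces
\[
  (M\cap A')\cup(M\cap M')\cup(A\cap M').
\]
For two opposite corners, the sizes of these separators add up to
$|M|+|M'|<c_x+c_y$.  Every terminal lies in a corner, and
$q\in W\cap W'$.  If $x\in U\cap W'$ and $y\in W\cap U'$, then the
separators of these two opposite corners separate $x$ and $y$,
respectively, from $q$.  Otherwise one of $x,y$ lies in $U\cap U'$.  The
separator of $U\cap U'$ separates this one from $q$, and the separator
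of $W\cap W'$ separates the other from $q$.  In both cases $(*)$ gives
$|M|+|M'|\ge c_x+c_y$.  This contradiction proves the claim.

Apply the claim until no links remain, and let $T_i$ be a spanning tree
of the $i$th piece.  Deleting fewer than $c_x$ edges from the multiset
union of the $T_i'$ damages fewer than $c_x$ of them.  By $(*)$, some
path from $x$ to $q$ in $J$ avoids the corresponding pieces.  This path
alternates between terminals and pieces, so the undamaged $T_i'$ still
connect $x$ to $q$.  Hence the union is a solution.\qed

\section{Conclusion and Outlook}

Flat bricks and the Trimming Lemma take the place of the three
structure theorems behind Theorem~\ref{thm:main}.  The price is a
polynomial of higher degree in the exponent: we use
$\theta=\Oof((g+1)^2\epsilon^{-37})$ portals per brick, and have not
tried to reduce this number.

The proof also covers requirements in $\{0,\dots,k\}$ for any fixed
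$k\ge2$.  Section~\ref{sec:trees} never uses $c_x\le2$, and
Observation~\ref{obs:basic} holds with $k$ copies in place of two.  The
threshold $2\Lambda$ in Section~\ref{sec:cut} becomes $k\Lambda$, which
multiplies $\alpha$ by at most $k$.  Feasibility is expressible in
monadic second-order logic, so the linear-time algorithm of~\cite{ALS}
for such optimization problems on graphs of bounded treewidth replaces
Lemma~\ref{lem:dp}.  The result is a PTAS with running time
$\Oof_{\epsilon,g,k}(n)+\Oof(n\log n)$.  Borradaile and Zheng~\cite{BZ}
obtained the case $k=3$ in planar graphs, by a method that needs the
whole graph to be planar.

The Trimming Lemma uses no topology.  It would be interesting to find an
analogue of flat bricks in minor-free graphs, and with it a version of
Le's PTAS for \steiner~\cite{Le} in which the exponent of $n$ does not
depend on $\epsilon$.

\end{document}
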